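\documentclass[a4paper]{amsart}

\usepackage{amssymb,mathtools,enumitem,microtype}
\usepackage[top=35mm,bottom=35mm,outer=30mm,inner=30mm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{conjecture}[equation]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\rep}{\operatorname{rep}}
\newcommand{\modd}{\operatorname{mod}}
\newcommand{\Db}{\mathsf D^b}
\newcommand{\sfK}{\mathsf K}
\newcommand{\mcA}{\mathcal A}
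\newcommand{\mcB}{\mathcal B}
\newcommand{\mcD}{\mathcal D}
\newcommand{\mcO}{\mathcal O}
\newcommand{\mcP}{\mathcal P}
\newcommand{\mcS}{\mathcal S}
\newcommand{\mcT}{\mathcal T}
\newcommand{\mcX}{\mathcal X}
\newcommand{\mcY}{\mathcal Y}
\newcommand{\bbC}{\mathbb C}
\newcommand{\bbE}{\mathbb E}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbQ}{\mathbb Q}

\title[Two-Dimensional Algebras on Orbifold Surfaces]{Two-Dimensional Algebras and Phantoms on Orbifold Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the derived category of every finite-dimensional complex algebra of global dimension at most $2$ is an admissible subcategory of the derived category of a rational orbifold surface with a full exceptional collection. For a directed algebra, the complement is generated by an exceptional collection. It follows that orbifold surfaces, and also quadratic monomial algebras, can carry arbitrarily many pairwise orthogonal phantoms.
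\end{abstract}

\maketitle

\section{Introduction}
We work over $\bbC$. For a smooth proper Deligne--Mumford stack $\mcX$, or a finite-dimensional algebra $\Lambda$, we write $\Db(\mcX)$, or $\Db(\Lambda)$, for the bounded derived category of coherent sheaves, or of finite-dimensional modules. A \emph{phantom} in such a category is a nonzero admissible subcategory with zero Grothendieck group. The earliest phantoms came from surfaces of general type \cite{GO,BBKS}. Krah found one on a rational surface \cite{Krah}, and Liu--Shen found one over a directed algebra with three vertices \cite{LS}.

These examples raise the question of which categories can occur inside the derived category of a surface. We show that, once stabilizers of order $2$ and $4$ are allowed, every algebra of global dimension $2$ occurs.

Recall that $\Lambda$ is Morita equivalent to $\bbC Q/\mathfrak a$ for a finite quiver $Q$ and an admissible ideal $\mathfrak a$. We call $\Lambda$ \emph{directed} if $Q$ has no oriented cycles, and \emph{defined over $\bbQ$} if $\mathfrak a$ can be chosen to have generators with rational coefficients. A \emph{grid orbifold} is a stack obtained as follows. Take finitely many fibers from each ruling of $\bbP^1\times\bbP^1$, blow up some of their intersection points, and form the square root stack along the strict transform of each of these fibers.

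\begin{theorem}\label{thm:main}
Let $\Lambda$ be a finite-dimensional $\bbC$-algebra of global dimension at most $2$. There are a finite-dimensional algebra $\Gamma$ of global dimension at most $2$, a grid orbifold $\mcX$, and fully faithful exact functors with admissible images
\[
\Db(\Lambda)\hookrightarrow\Db(\Gamma)\hookrightarrow\Db(\mcX)
\]
with the following properties.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item Both $\Db(\Gamma)$ and $\Db(\mcX)$ have full exceptional collections.
\item If $\Lambda$ is directed, then so do the orthogonal complements of $\Db(\Lambda)$ in $\Db(\Gamma)$ and in $\Db(\mcX)$.
\item If $\Lambda$ is defined over $\bbQ$, then $\Gamma$ is a quadratic monomial algebra whose quiver is a tree.
\end{enumerate}
\end{theorem}

Orlov proved that the derived category of any algebra of finite global dimension embeds into that of a smooth projective variety \cite{Orlov16,Orlov15}; the dimension of his variety grows with the algebra. Belmans--Raedschelders showed that ordinary surfaces do not suffice, even for hereditary algebras \cite{BR}. In Theorem~\ref{thm:main} the dimension is the smallest possible, and the orbifold structure is necessary; see Remark~\ref{rem:sharp}. The theorem applies, for instance, to all noncommutative projective planes in the sense of \cite{BP}. It also yields orbifold surfaces containing any number of pairwise orthogonal copies of $\Db(\bbP^2)$.

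Krah's example disproved the following conjecture of Kuznetsov.
\begin{conjecture}[{\cite[Conj.~1.10]{Kuz14}}]\label{conj:kuz}
If a triangulated category has a full exceptional collection of length $n$, then all of its exceptional collections of length $n$ are full.
\end{conjecture}
Applying Theorem~\ref{thm:main} to powers of the Liu--Shen algebra shows that the conjecture can fail arbitrarily many times in succession on a single orbifold surface.
\begin{corollary}\label{cor:phantoms}
For every $r\geq1$ there is a grid orbifold $\mcX$ with exceptional collections $\bbE_0,\dots,\bbE_r$, all of length $\rk\sfK_0(\mcX)$, such that
\[
\Db(\mcX)=\langle\bbE_0\rangle\supsetneq\langle\bbE_1\rangle\supsetneq\dots\supsetneq\langle\bbE_r\rangle
\]
and $\langle\bbE_k\rangle^\perp$ is an orthogonal direct sum of $k$ phantoms. The same holds with $\mcX$ replaced by a quadratic monomial algebra of global dimension $2$ whose quiver is a tree.
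\end{corollary}
As in Kalck's observation recorded in \cite{Krah}, suitable shifts of the objects of $\bbE_1$ sum to a presilting object which has the expected number of summands and is not silting. Such objects therefore exist over monomial algebras.

Our results stop short of ordinary surfaces, on which they produce no new phantoms. They also do not decide whether an infinite descending chain of admissible subcategories can exist in dimension $2$.

The proof translates the relations of $\Lambda$ into incidences between subspaces of a single vector space, and realizes each incidence by a crossing of two orbifold curves. The first idea goes back to von Staudt and Mn\"ev \cite{Mnev}; see \cite{KPY} for noncommutative versions and \cite{Payne} for its use with equivariant bundles. The additional point here is to avoid every redundant incidence, so that $\Ext^2$ is preserved as well. Related presentations of algebras as localizations of directed ones appear in \cite{NRS,Efimov}. The second idea is modeled on Kuznetsov's realization of a quiver with relations by two intersecting curves in $\bbP^3$ \cite{Kuz13}.

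\section{Exceptional Collections and Admissible Embeddings}
For semiorthogonal decompositions and mutations we follow \cite{Bondal,Kuz14}. All triangulated categories below are full subcategories of some $\Db(\mcX)$ or $\Db(\Lambda)$, with $\Lambda$ of finite global dimension. A subcategory $\mcS\subseteq\mcT$ is \emph{admissible} if its inclusion has both adjoints. In this case $\mcS^\perp\simeq\mcT/\mcS\simeq{}^\perp\mcS$.

A sequence $(E_1,\dots,E_n)$ is an \emph{exceptional collection} if $\RHom(E_i,E_i)=\bbC$ and $\RHom(E_j,E_i)=0$ for $j>i$. It generates an admissible subcategory, and it is \emph{full} if it generates $\mcT$. It is \emph{strong} if every $\RHom(E_i,E_j)$ is concentrated in degree $0$. The category generated by a strong collection is equivalent to the bounded derived category of its endomorphism algebra \cite[Thm.~6.2]{Bondal}.

We call an admissible subcategory $\mcS\subseteq\mcT$ \emph{coexceptional} if $\mcT/\mcS$ has a full exceptional collection. This property is transitive. Any subcollection of a full exceptional collection generates a coexceptional subcategory, because the remaining objects can be mutated to one end.

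We write $\chi(M,N)=\sum_k(-1)^k\dim\Ext^k(M,N)$. In global dimension $2$, full faithfulness can be checked by a count.
\begin{lemma}\label{lem:criterion}
Let $\Lambda$ and $\Gamma$ be finite-dimensional algebras of global dimension at most $2$. Let $\Phi\colon\modd\Lambda\to\modd\Gamma$ be a $\bbC$-linear, exact, fully faithful functor whose essential image is closed under extensions. If $\chi(\Phi M,\Phi N)=\chi(M,N)$ for all $M$ and $N$, then $\Phi\colon\Db(\Lambda)\to\Db(\Gamma)$ is fully faithful with admissible image.
\end{lemma}
\begin{proof}
By assumption $\Phi$ is bijective on $\Hom$ and on $\Ext^1$. Choose an exact sequence $0\to K\to P\to M\to0$ with $P$ projective. The map on $\Ext^2$ is the composite
\[
\Ext^2(M,N)\cong\Ext^1(K,N)\cong\Ext^1(\Phi K,\Phi N)\longrightarrow\Ext^2(\Phi M,\Phi N).
\]
It is injective, since $\Ext^1(\Phi P,\Phi N)=\Ext^1(P,N)=0$. Higher extension groups vanish on both sides, so the equality of Euler forms makes it bijective. As modules generate $\Db(\Lambda)$, the derived functor is fully faithful.

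Being exact, $\Phi$ has the form $T\otimes_\Lambda-$ for a finite-dimensional bimodule $T$ which is projective over $\Lambda$. Its adjoints $\RHom_\Gamma(T,-)$ and $\Hom_\Lambda(T,\Lambda)\otimes^{\mathrm L}_\Gamma-$ preserve bounded complexes.
\end{proof}

\section{Star Algebras and Root Stacks}
We identify modules with quiver representations, so that an arrow $a\to b$ acts as a map $M_a\to M_b$. The simple module and the indecomposable projective at a vertex $a$ are denoted by $S_a$ and $P_a$.

\begin{definition}\label{def:star}
Let $I$ and $J$ be finite sets and let $R\subseteq I\times J$. Choose $d_i\in\{0,1\}$ for $i\in I$, and pairwise distinct $t_j\in\bbC$ for $j\in J$. Consider the quiver with vertex set $I\sqcup\{\circ\}\sqcup J$ and arrows
\[
x_{i,0},\dots,x_{i,d_i}\colon i\to\circ,\qquad y_j\colon\circ\to j.
\]
Put $x_i(t)\coloneqq\sum_kt^kx_{i,k}$. The \emph{star algebra} $\Gamma$ is the quotient of the path algebra by the relations
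\[
y_jx_i(t_j)=0\quad\text{for }(i,j)\in R.
\]
We call the elements of $I$ \emph{columns} and the elements of $J$ \emph{rows}.
\end{definition}
If all $d_i$ vanish, then $\Gamma$ is a quadratic monomial algebra on a tree. In general $S_j$ is projective for $j\in J$, and the other simple modules have the minimal resolutions
\begin{equation}\label{eq:resolutions}
0\to\bigoplus_{j\in J}P_j\to P_\circ\to S_\circ\to0,\qquad
0\to\bigoplus_{j:\,(i,j)\in R}P_j\to P_\circ^{\oplus(d_i+1)}\to P_i\to S_i\to0.
\end{equation}
Hence $\Gamma$ has global dimension at most $2$. For modules $U,V$ with dimension vectors $u,v$ we obtain
\begin{equation}\label{eq:euler_star}
\chi(U,V)=u_\circ v_\circ+\sum_{i\in I}u_i\bigl(v_i-(d_i+1)v_\circ\bigr)+\sum_{j\in J}(u_j-u_\circ)v_j+\sum_{(i,j)\in R}u_iv_j.
\end{equation}

We use the following description of square root stacks.
\begin{proposition}[{\cite[Thm.~1.6]{IU}}]\label{prop:root}
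Let $D$ be a smooth divisor on a smooth proper Deligne--Mumford stack $\mcY$. Let $f\colon\mcY'\to\mcY$ be the square root stack along $D$, and let $\mcD\subseteq\mcY'$ be the reduced preimage of $D$. Denote by $\Psi\colon\Db(D)\to\Db(\mcY')$ the pullback to $\mcD$ followed by the pushforward to $\mcY'$. Then $f^*$ and $\Psi$ are fully faithful, and
\[
\Db(\mcY')=\bigl\langle\Psi\Db(D)\otimes\mcO(\mcD),\,f^*\Db(\mcY)\bigr\rangle=\bigl\langle f^*\Db(\mcY),\,\Psi\Db(D)\bigr\rangle.
\]
\end{proposition}
The second decomposition follows from the first by Serre duality, since $\omega_{\mcY'}=f^*\omega_{\mcY}\otimes\mcO(\mcD)$.

\begin{proposition}\label{prop:geometry}
For every star algebra $\Gamma$ there is a grid orbifold $\mcX$ with a full exceptional collection such that $\Db(\Gamma)$ is equivalent to a coexceptional subcategory of $\Db(\mcX)$.
\end{proposition}
\begin{proof}
Choose pairwise distinct $s_i\in\bbC$ for $i\in I$. Let $Y$ be the blow-up of $\bbP^1\times\bbP^1$ in the points $(s_i,t_j)$ with $(i,j)\notin R$. Let $A_i,B_j\subseteq Y$ be the strict transforms of $\{s_i\}\times\bbP^1$ and $\bbP^1\times\{t_j\}$. Two of these curves meet only if they are $A_i$ and $B_j$ with $(i,j)\in R$, and then they meet transversally in one point.

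Let $\mcY$ be the square root stack of $Y$ along $\bigsqcup A_i$, and let $B'_j\subseteq\mcY$ be the preimage of $B_j$. Let $\mcX$ be the square root stack of $\mcY$ along $\bigsqcup B'_j$. Write $\mcA_i,\mcB_j\subseteq\mcX$ for the reduced preimages of $A_i,B_j$, and $H$ for the pullback of the point class on the second factor $\bbP^1$. Proposition~\ref{prop:root} gives
\[
\Db(\mcX)=\Bigl\langle\,\bigoplus_i\Db(A_i),\ \Db(Y),\ \bigoplus_j\Db(B'_j)\Bigr\rangle.
\]
Under this decomposition the line bundles $\mcO_{A_i}(-d_i)$, $\mcO_Y$ and $\mcO_{B'_j}$ correspond to
\[
E_i\coloneqq\mcO_{\mcA_i}(\mcA_i-d_iH),\qquad\mcO_{\mcX},\qquad F_j\coloneqq\mcO_{\mcB_j}.
\]
Each of these line bundles belongs to a full exceptional collection of its component. This is standard for $A_i\cong\bbP^1$ and for $Y$. For $B'_j$, which is a root stack over $\bbP^1$, it follows from Proposition~\ref{prop:root}. Thus $\bigl((E_i)_i,\mcO_{\mcX},(F_j)_j\bigr)$ is a subcollection of a full exceptional collection on $\mcX$.

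The $E_i$ have pairwise disjoint supports, and so do the $F_j$. The derived dual of $E_i$ is $\mcO_{\mcA_i}(d_iH)[-1]$. Computing cohomology on coarse spaces gives
\begin{align*}
\RHom(E_i[-1],\mcO_{\mcX})&=H^0(\bbP^1,\mcO(d_i)),\\
\RHom(\mcO_{\mcX},F_j)&=\bbC,\\
\RHom(E_i[-1],F_j)&=H^0(A_i\cap B_j,\mcO(d_iH)).
\end{align*}
The last space is one-dimensional for $(i,j)\in R$ and zero otherwise. Composition with $\mcO_{\mcX}\to F_j$ restricts a section to $A_i\cap B_j$, that is, it evaluates a polynomial of degree at most $d_i$ at $t_j$. In particular $\bigl((E_i[-1])_i,\mcO_{\mcX},(F_j)_j\bigr)$ is strong.

By \eqref{eq:resolutions}, the sequence $\bigl((S_i[-1])_i,S_\circ,(S_j[1])_j\bigr)$ is a full strong exceptional collection in $\Db(\Gamma)$. The space $\Ext^1(S_i,S_\circ)$ is dual to the span of the $x_{i,k}$, and $\xi\mapsto\xi(x_i(t))$ identifies it with the polynomials of degree at most $d_i$. We have $\Ext^1(S_\circ,S_j)=\bbC$. The space $\Ext^2(S_i,S_j)$ is dual to the span of the relation $y_jx_i(t_j)$ if $(i,j)\in R$, and is zero otherwise. With these identifications the Yoneda product is evaluation at $t_j$. The two strong collections therefore have isomorphic endomorphism algebras, and generate equivalent categories.
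\end{proof}

\section{Von Staudt Constructions}
A \emph{presentation} $\Pi$ consists of a finite quiver $Q$, a set $\Sigma$ of arrows, and a finite family of relations. Here a relation $\rho\colon a\to c$ is a linear combination of paths from $a$ to $c$. Let $\rep\Pi$ be the abelian category of finite-dimensional representations of $Q$ which satisfy the relations and in which the arrows of $\Sigma$ are invertible. For $M,N\in\rep\Pi$ with dimension vectors $(m_a),(n_a)$, put
\[
\chi_\Pi(M,N)\coloneqq\sum_am_an_a-\sum_{z\colon a\to b}m_an_b+\sum_{\rho\colon a\to c}m_an_c,
\]
where the sums run over vertices, arrows and relations respectively.

\begin{definition}
A presentation is \emph{elementary} if its quiver has no loops and each relation has one of the following two forms.
\begin{itemize}
\item[(q)] $z_0=\sum_{k=1}^lz'_kz_k$ with $l\geq0$, where $z_0\colon a\to c$, $z_k\colon a\to b_k$ and $z'_k\colon b_k\to c$ are arrows and the vertices $a,c,b_1,\dots,b_l$ are pairwise distinct.
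\item[(s)] $z_0=\lambda z_1$, where $z_0,z_1\colon a\to c$ are distinct arrows and $\lambda\in\bbC\setminus\bbQ$.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:elementary}
Let $\Pi_0$ be a presentation with $\Sigma=\emptyset$ whose relations involve only paths of positive length. There are an elementary presentation $\Pi$ and an exact equivalence $\rep\Pi_0\simeq\rep\Pi$ identifying $\chi_{\Pi_0}$ with $\chi_\Pi$, such that the following hold.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $\Pi_0$ has rational coefficients, then $\Pi$ has no relation of type \textup{(s)}.
\item If the quiver of $\Pi_0$ is acyclic, then the vertices of $\Pi$ have a total order in which every arrow increases. They split into intervals, each consisting of a vertex $a$ of $\Pi_0$ preceded by some new vertices, its \emph{copies}. The set $\Sigma$ consists of one arrow from each copy of $a$ to $a$. No other arrow, and no relation, has both ends in the same interval.
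\end{enumerate}
\end{lemma}
\begin{proof}
Each of the following moves preserves the category of representations, up to exact equivalence, together with the form $\chi_\Pi$.
\begin{enumerate}[label=(M\arabic*)]
\item Add a vertex $a'$, called a copy of $a$, and an arrow $e\colon a'\to a$ belonging to $\Sigma$.
\item Add an arrow $w$ and one relation which expresses either $w$, or $ew$ for some $e\in\Sigma$, in terms of the old arrows.
\end{enumerate}
Indeed, the new data are determined up to unique isomorphism, and the two new terms of $\chi_\Pi$ cancel. We first remove each loop $z$ at a vertex $a$, by applying (M1) and replacing $z$ with the arrow $e^{-1}z\colon a\to a'$.

Now let $\rho\colon a\to c$ be one of the original relations. After multiplying it by a positive integer, we may write it as a sum of terms $\pm p$ and $\lambda p$, where $p$ is a path and $\lambda\notin\bbQ$. Take a new copy $e\colon a'\to a$. We construct an arrow $a'\to c$ acting as $\rho e$, using the two moves and adding only relations of types (q) and (s).

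\emph{Paths.} For $p=z_n\cdots z_1$ put $w_0=e$, and successively add arrows $w_k$ with the relations $w_k=z_kw_{k-1}$. These have type (q), since $a'$ is new and $z_k$ is not a loop. Then $w_n$ acts as $pe$.

\emph{Scalars.} An irrational multiple of an arrow is obtained by one relation of type (s). An arrow $a'\to c$ acting as zero is obtained by a relation of type (q) with $l=0$.

\emph{Sums and differences.} Given arrows $u_1,u_2\colon a'\to c$, take two new copies $e_k\colon c_k\to c$ and add $v_2\colon a'\to c_2$ with the relation $u_2=e_2v_2$. To obtain $u=u_1+u_2$, add $v_1\colon a'\to c_1$ with $u_1=e_1v_1$, and then $u$ with $u=e_1v_1+e_2v_2$. To obtain $u=u_1-u_2$, add $v_1$ with $u_1=e_1v_1+e_2v_2$, and then $u$ with $u=e_1v_1$.

These steps produce an arrow $u$ acting as $\rho e$. Replace $\rho$ by the relation $u=0$. Since $e$ is invertible, this changes neither the representations nor the form. Treating every original relation in this way gives $\Pi$, and (a) is clear.

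For (b), order the original vertices so that arrows increase, and put the copies of each vertex immediately before it. Every new relation, and every new arrow outside $\Sigma$, starts at a copy of some $a$ and ends in the interval of a strictly later vertex.
\end{proof}

Fix an elementary presentation $\Pi$. We define a star algebra $\Gamma$ and a functor $\Phi\colon\rep\Pi\to\modd\Gamma$.

The columns and rows of $\Gamma$ are listed in the two tables below. Each has a \emph{support}, which is a set of vertices of $Q$, and a \emph{pivot} belonging to the support. For $M\in\rep\Pi$, set $(\Phi M)_\circ=\bigoplus_aM_a$, with inclusions $\iota_a$ and projections $\pi_a$. At a column or row with pivot $p$ we place the space $M_p$. The tables also give the maps of $\Phi M$.
\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{l|l|c|l|l}
\text{for each}&\text{column }i&\text{pivot}&\text{support}&x_i(t)\\\hline
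\text{vertex }a&i(a)&a&\{a\}&\iota_a\\
\text{arrow }z\colon a\to b&i(z)&a&\{a,b\}&\iota_a+\iota_bz\\
\rho\text{ of type (q)}&i(\rho)&a&\{a,c,b_1,\dots,b_l\}&\iota_a+\iota_cz_0+\sum_k\iota_{b_k}z_k\\
\rho\text{ of type (s)}&i(\rho)&a&\{a,c\}&\frac{t-\tau_2}{\tau_1-\tau_2}\,\iota_a+\frac{t-\tau_3}{\tau_1-\tau_3}\,\iota_cz_1
\end{array}
\]
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|l|c|l|l}
\text{for each}&\text{row }j&\text{pivot}&\text{support}&y_j\\\hline
\text{vertex }a&j(a),\ j'(a)&a&\{a\}&\pi_a\\
\text{arrow }z\colon a\to b&j(z)&b&\{a,b\}&\pi_b-z\pi_a\\
\rho\text{ of type (q)}&j(\rho)&c&\{c,b_1,\dots,b_l\}&\pi_c-\sum_kz'_k\pi_{b_k}\\
\rho\text{ of type (s)}&j_k(\rho),\ k=0,1&c&\{a,c\}&\pi_c-z_k\pi_a\\
&j_2(\rho)&a&\{a\}&\pi_a\\
&j_3(\rho)&c&\{c\}&\pi_c
\end{array}
\]
We set $d_i=1$ for the columns attached to relations of type (s), and $d_i=0$ otherwise. For $\rho$ of type (s) we have abbreviated $\tau_k=t_{j_k(\rho)}$, and we require
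\begin{equation}\label{eq:cross_ratio}
\frac{(\tau_0-\tau_3)(\tau_1-\tau_2)}{(\tau_1-\tau_3)(\tau_0-\tau_2)}=\lambda.
\end{equation}
Four distinct numbers with this cross-ratio exist because $\lambda\neq0,1$. By translating these quadruples we can make all the $t_j$ pairwise distinct.

The set $R$ consists of the following pairs, no two of which coincide.
\begin{enumerate}[label=(R\arabic*)]
\item For each column $i$ and each vertex $b$ outside its support: the pair $(i,j(b))$, and also $(i,j'(b))$ if $d_i=1$.
\item For each row $j$ not of the form $j(a)$ and each vertex $b$ outside its support: the pair $(i(b),j)$.
\item For each arrow $z$: the pair $(i(z),j(z))$.
\item For each $\rho$ of type (q): the pairs $(i(\rho),j(z_k))$ for $0\leq k\leq l$, the pairs $(i(z'_k),j(\rho))$ for $1\leq k\leq l$, and the pair $(i(\rho),j(\rho))$.
\item For each $\rho$ of type (s): the pairs $(i(z_k),j_k(\rho))$ for $k=0,1$, and the pairs $(i(\rho),j_k(\rho))$ for $0\leq k\leq3$.
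\end{enumerate}
Substituting from the tables shows that $\Phi M$ satisfies the corresponding relations. Note that $\Gamma$ does not depend on $\Sigma$.

\begin{proposition}\label{prop:staudt}
The functor $\Phi\colon\rep\Pi\to\modd\Gamma$ is exact and fully faithful, its essential image is closed under extensions, and $\chi(\Phi M,\Phi N)=\chi_\Pi(M,N)$.
\end{proposition}
\begin{proof}
Exactness is clear. Call a $\Gamma$-module $U$ \emph{framed} if the following maps are invertible:
\begin{enumerate}[label=(F\arabic*)]
\item the map $\bigoplus_aU_{i(a)}\to U_\circ$ with components $x_{i(a)}$;
\item $y_jx_{i(p)}$ for each row $j$ with pivot $p$;
\item $y_{j(p)}x_i$ for each column $i$ with pivot $p$, where $x_i$ is evaluated at $\tau_1$ if $d_i=1$;
\item $y_{j(b)}x_{i(z)}$ for each arrow $z\colon a\to b$ in $\Sigma$.
\end{enumerate}
Framed modules are closed under extensions by the five lemma, and every $\Phi M$ is framed.

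Conversely, let $U$ be framed and put $M_a=U_{i(a)}$. Use (F1) to identify $U_\circ$ with $\bigoplus_aM_a$. Then use (F2) and (F3) to identify the space at each row and column with $M_p$, where $p$ is its pivot. These identifications are natural in $U$. The relations (R1) for the columns $i(b)$ give $y_{j(a)}=\pi_a$. Thus each $y_j$ is a row vector and each $x_i(t)$ is a column vector, and their pivot entries are the identity (at $t=\tau_1$ if $d_i=1$).

The relations (R1) and (R2) say that all entries outside the supports vanish. For $d_i=1$ this uses that a polynomial of degree at most $1$ with two zeros vanishes identically. For an arrow $z\colon a\to b$, define its action on $M$ to be the entry of $x_{i(z)}$ at $b$. Then (R3) gives $y_{j(z)}=\pi_b-z\pi_a$, and (F4) says that the arrows in $\Sigma$ are invertible.

Let $\rho$ have type (q). The first two groups of pairs in (R4) force $x_{i(\rho)}$ and $y_{j(\rho)}$ to take the values in the tables. The last pair then reads $z_0-\sum_kz'_kz_k=0$.

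Let $\rho$ have type (s). The first two pairs in (R5) give $y_{j_k(\rho)}=\pi_c-z_k\pi_a$ for $k=0,1$. Write $x_{i(\rho)}(t)=\iota_a\alpha(t)+\iota_c\gamma(t)$, where $\alpha,\gamma$ have degree at most $1$ and $\alpha(\tau_1)=1$. The other four pairs read
\[
\alpha(\tau_2)=0,\qquad\gamma(\tau_3)=0,\qquad\gamma(\tau_1)=z_1,\qquad\gamma(\tau_0)=z_0\alpha(\tau_0).
\]
The first three equations give the value of $x_{i(\rho)}(t)$ in the table. By \eqref{eq:cross_ratio}, the fourth is then $z_0=\lambda z_1$.

Hence $M\in\rep\Pi$ and $U\cong\Phi M$. By naturality of the identifications, a morphism $\Phi M\to\Phi N$ is given at all vertices by a single family of maps $f_a\colon M_a\to N_a$. Compatibility with $x_{i(z)}$ means $f_bz=zf_a$. So $\Phi$ is an equivalence onto the category of framed modules.

It remains to evaluate \eqref{eq:euler_star} on $\Phi M$ and $\Phi N$. Put $m=\sum_am_a$ and $n=\sum_an_a$. The vertex $\circ$ and the rows $j(a)$ contribute
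\[
mn+\sum_a(m_a-m)n_a=\sum_am_an_a.
\]
A column with $d_i=0$, pivot $p$ and support $Z$, together with its pairs (R1), contributes
\[
m_p(n_p-n)+\sum_{b\notin Z}m_pn_b=-\sum_{b\in Z\setminus\{p\}}m_pn_b.
\]
In the same way, a column with $d_i=1$ and its pairs (R1) contribute $-m_an_a-2m_an_c$. A row other than the $j(a)$, together with its pairs (R2), contributes $-\sum_{b\in Z\setminus\{p\}}m_bn_p$. In particular, the columns $i(a)$ and the rows $j'(a)$ contribute nothing.

We add the remaining contributions in the order: columns, rows, pairs (R3)--(R5). An arrow $z\colon a\to b$ gives
\[
-m_an_b-m_an_b+m_an_b=-m_an_b.
\]
For a relation of type (q), put $C=m_an_c+\sum_km_an_{b_k}$ and $C'=\sum_km_{b_k}n_c$. It gives
\[
-C-C'+(C+C'+m_an_c)=m_an_c.
\]
A relation of type (s) gives
\[
(-m_an_a-2m_an_c)-2m_an_c+(m_an_a+5m_an_c)=m_an_c.
\]
The total is $\chi_\Pi(M,N)$.
\end{proof}

\begin{proposition}\label{prop:complement}
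Suppose that $\Sigma=\emptyset$ and that the vertices of $Q$ are totally ordered so that every arrow increases. Then the modules $\Phi S_a$, in this order, form an exceptional collection which generates a coexceptional subcategory of $\Db(\Gamma)$.
\end{proposition}
\begin{proof}
Let $W$ be a set of vertices of $\Gamma$ containing $\circ$ and all the columns $i(a)$. Denote by $\mcT_W\subseteq\Db(\Gamma)$ the subcategory generated by the simple modules at the vertices of $W$. Let $T^W_a$ be the module obtained from $\Phi S_a$ by replacing the spaces outside $W$ with zero. It has the space $\bbC$ at $\circ$ and at each row or column of $W$ with pivot $a$, and is zero elsewhere. We show inductively that $(T^W_a)_a$ is an exceptional collection generating a coexceptional subcategory of $\mcT_W$. We start with the smallest $W$, then add the rows one at a time, and then add the remaining columns one at a time.

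For the smallest $W$, the module $T^W_a$ is the nonsplit extension of $S_{i(a)}$ by $S_\circ$. It is the mutation of $S_{i(a)}$ through $S_\circ$, up to shift. So $(S_\circ,(T^W_a)_a)$ is a full exceptional collection of $\mcT_W$.

Let $\ell$ be the next vertex and $p$ its pivot. Put $W'=W\cup\{\ell\}$ and $T_a=T^W_a$.

Suppose that $\ell$ is a row. Then $S_\ell$ is projective, so $\RHom(S_\ell,T_b)=0$ for all $b$. At this stage $i(b)$ is the only column at which $T_b$ is nonzero. If $b$ lies in the support of $\ell$, then $\RHom(T_b,S_\ell)=\bbC[-1]$. Otherwise $(i(b),\ell)\in R$, and this complex is $\bbC\xrightarrow{\sim}\bbC$ in degrees $1$ and $2$, hence acyclic. The pivot of a row is the largest element of its support. Therefore inserting $S_\ell$ immediately after $T_p$ gives an exceptional collection.

Suppose that $\ell$ is a column. Then $S_\ell$ is injective, so $\RHom(T_b,S_\ell)=0$ for all $b$. Let $J_b$ be the set of rows $j$ with pivot $b$ and $(\ell,j)\in R$. By \eqref{eq:resolutions}, $\RHom(S_\ell,T_b)$ is the complex
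\[
\bbC^{d_\ell+1}\longrightarrow\bbC^{J_b}
\]
in degrees $1$ and $2$, where the map evaluates polynomials at the distinct points $t_j$. The pivot of a column is the smallest element of its support. In every pair of (R3)--(R5) the pivot of the column is smaller than that of the row, except for $(i(\rho),j_2(\rho))$, where the two are equal. Hence $|J_b|=d_\ell+1$ for $b<p$, and $|J_p|=d_\ell$. So $\RHom(S_\ell,T_b)$ vanishes for $b<p$ and equals $\bbC[-1]$ for $b=p$. Therefore inserting $S_\ell$ immediately before $T_p$ gives an exceptional collection.

In both cases $\mcT_W$ and $S_\ell$ form a semiorthogonal decomposition of $\mcT_{W'}$, so that $\mcT_{W'}/\langle S_\ell\rangle\simeq\mcT_W$. The enlarged collection thus generates a coexceptional subcategory of $\mcT_{W'}$. We have $T^{W'}_a=T_a$ for $a\neq p$. The module $T^{W'}_p$ is the unique nonsplit extension between the adjacent objects $T_p$ and $S_\ell$, so it arises from them by a mutation. Hence $(T^{W'}_a)_a$ is a subcollection of a mutation of the enlarged collection, up to shifts. The inductive step follows by transitivity.
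\end{proof}

\section{Proof of Theorem~\ref{thm:main}}
We may assume that $\Lambda=\bbC Q/\mathfrak a$ with $\mathfrak a$ admissible. Let $\mathfrak m\subseteq\bbC Q$ be the ideal generated by the arrows. Choose relations in $\mathfrak a$ whose classes form a basis of $\mathfrak a/(\mathfrak a\mathfrak m+\mathfrak m\mathfrak a)$, with rational coefficients if $\Lambda$ is defined over $\bbQ$. They define a presentation $\Pi_0$ with $\Sigma=\emptyset$.

The chosen relations generate $\mathfrak a$ modulo every power of $\mathfrak m$. Hence $\modd\Lambda$ is the full subcategory of nilpotent representations in $\rep\Pi_0$, and it is closed under extensions. The number of arrows from $a$ to $c$ is $\dim\Ext^1_\Lambda(S_a,S_c)$. By \cite[\S1]{Bongartz}, the number of chosen relations from $a$ to $c$ is $\dim\Ext^2_\Lambda(S_a,S_c)$. Since $\Lambda$ has global dimension at most $2$, its Euler form is the restriction of $\chi_{\Pi_0}$.

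\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\Pi$ be the elementary presentation given by Lemma~\ref{lem:elementary}, and let $\Gamma$ be its star algebra. By Proposition~\ref{prop:staudt}, the composite
\[
\modd\Lambda\subseteq\rep\Pi_0\simeq\rep\Pi\xrightarrow{\ \Phi\ }\modd\Gamma
\]
is exact and fully faithful, and it preserves Euler forms. Its image is closed under extensions: such an extension lies in the image of $\Phi$, and $\Phi$ reflects exactness. Lemma~\ref{lem:criterion} now embeds $\Db(\Lambda)$ as an admissible subcategory of $\Db(\Gamma)$, and Proposition~\ref{prop:geometry} embeds $\Db(\Gamma)$ in $\Db(\mcX)$ for a grid orbifold $\mcX$.

Assertion (1) follows from Proposition~\ref{prop:geometry} and the fact that $\Gamma$ is directed. If $\Lambda$ is defined over $\bbQ$, then $\Pi$ has no relation of type (s), so all $d_i$ vanish. This proves (3).

For (2), let $\Lambda$ be directed and order the vertices of $\Pi$ as in Lemma~\ref{lem:elementary}(b). Let $\Pi'$ be obtained from $\Pi$ by replacing $\Sigma$ with the empty set. It has the same star algebra, and its functor $\Phi$ extends that of $\Pi$. By Proposition~\ref{prop:complement}, the images $T_b$ of the simple representations at the vertices of $\Pi'$ form an exceptional collection generating a coexceptional subcategory of $\Db(\Gamma)$.

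Consider the interval formed by a vertex $a$ of $Q$ and its copies $a_1,\dots,a_s$. Proposition~\ref{prop:staudt}, applied to $\Pi'$, computes $\Hom$, $\Ext^1$ and $\chi$ between the corresponding modules, and hence also $\Ext^2$. The result is
\[
\RHom(T_{a_k},T_a)=\bbC[-1],\qquad\RHom(T_{a_k},T_{a_{k'}})=0\quad\text{for }k\neq k'.
\]
The left mutation of $T_a$ through $T_{a_1},\dots,T_{a_s}$ is therefore the universal extension of $\bigoplus_kT_{a_k}$ by $T_a$. This is the image under $\Phi$ of the representation which is $\bbC$ on the interval, zero elsewhere, and on which the arrows $a_k\to a$ are invertible. In other words, it is the image of the simple $\Lambda$-module at $a$.

After performing this mutation in every interval, the images of the simple $\Lambda$-modules form a subcollection of a full exceptional collection of $\langle T_b\rangle_b$. By transitivity $\Db(\Lambda)$ is coexceptional in $\Db(\Gamma)$. By Proposition~\ref{prop:geometry} it is then coexceptional in $\Db(\mcX)$.
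\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:phantoms}]
Liu--Shen \cite[Thm.~1.0.1 with $m=0$]{LS} consider the quiver with four arrows $1\to2$ and five arrows $2\to3$, and a quotient $A$ of its path algebra by seven quadratic relations with integer coefficients. They construct an exceptional collection $(E,F,G)$ in $\Db(A)$ whose right orthogonal complement $\mcP$ is a phantom.

The algebra $\Lambda=A^r$ is directed, is defined over $\bbQ$, and has global dimension $2$. Apply Theorem~\ref{thm:main}, and choose a full exceptional collection $\mathbb F$ of the left orthogonal complement of $\Db(\Lambda)=\Db(A)^{\oplus r}$, either in $\Db(\mcX)$ or in $\Db(\Gamma)$. Let $\bbE_k$ consist of $(E,F,G)$ in each of the first $k$ summands, then a full exceptional collection in each of the other summands, and finally $\mathbb F$. All the $\bbE_k$ have the same length, $\bbE_0$ is full, and $\langle\bbE_k\rangle^\perp=\mcP^{\oplus k}$.
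\end{proof}

\begin{remark}\label{rem:sharp}
In Theorem~\ref{thm:main} one cannot replace $\mcX$ by a smooth projective surface. On such a surface the form $\chi(M,N)-\chi(N,M)$ has rank at most $2$ by Riemann--Roch, whereas it has rank $4$ for a quiver of type $A_4$; see \cite{BR}.

Nor can one replace $\mcX$ by a smooth projective orbifold curve. There every complex is the direct sum of its shifted cohomology sheaves. A nonzero admissible subcategory thus contains a nonzero sheaf, whose class in $\sfK_0$ is nonzero, so no phantom can occur.
\end{remark}

\begin{thebibliography}{BBKS15}

\bibitem[BR17]{BR}
P.~Belmans and T.~Raedschelders, \emph{Embeddings of algebras in derived categories of surfaces}, Proc. Amer. Math. Soc. \textbf{145} (2017).

\bibitem[BBKS15]{BBKS}
C.~B\"ohning, H.-C. Graf von Bothmer, L.~Katzarkov and P.~Sosna, \emph{Determinantal Barlow surfaces and phantom categories}, J. Eur. Math. Soc. \textbf{17} (2015).

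\bibitem[Bon89]{Bondal}
A.~Bondal, \emph{Representations of associative algebras and coherent sheaves}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{53} (1989).

\bibitem[BP93]{BP}
A.~Bondal and A.~Polishchuk, \emph{Homological properties of associative algebras: the method of helices}, Izv. Ross. Akad. Nauk Ser. Mat. \textbf{57} (1993).

\bibitem[Bong83]{Bongartz}
K.~Bongartz, \emph{Algebras and quadratic forms}, J. London Math. Soc. (2) \textbf{28} (1983).

\bibitem[Efi23]{Efimov}
A.~Efimov, \emph{Wall finiteness obstruction for DG categories and for algebras over colored DG operads}, arXiv:2308.06653.

\bibitem[GO13]{GO}
S.~Gorchinskiy and D.~Orlov, \emph{Geometric phantom categories}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{117} (2013).

\bibitem[IU15]{IU}
A.~Ishii and K.~Ueda, \emph{The special McKay correspondence and exceptional collections}, Tohoku Math. J. (2) \textbf{67} (2015).

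\bibitem[Kra24]{Krah}
J.~Krah, \emph{A phantom on a rational surface}, Invent. Math. \textbf{235} (2024).

\bibitem[KPY23]{KPY}
L.~K\"uhne, R.~Pendavingh and G.~Yashfe, \emph{Von Staudt constructions for skew-linear and multilinear matroids}, Comb. Theory \textbf{3} (2023).

\bibitem[Kuz13]{Kuz13}
A.~Kuznetsov, \emph{A simple counterexample to the Jordan--H\"older property for derived categories}, arXiv:1304.0903.

\bibitem[Kuz14]{Kuz14}
A.~Kuznetsov, \emph{Semiorthogonal decompositions in algebraic geometry}, Proceedings of the International Congress of Mathematicians, Seoul 2014, Vol.~II.

\bibitem[LS26]{LS}
Y.~Liu and Y.~Shen, \emph{Phantom categories on 3-vertex directed DG quivers}, arXiv:2609.27191.

\bibitem[Mn\"e88]{Mnev}
N.~Mn\"ev, \emph{The universality theorems on the classification problem of configuration varieties and convex polytopes varieties}, Topology and Geometry: Rohlin Seminar, Lecture Notes in Math. \textbf{1346} (1988).

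\bibitem[NRS04]{NRS}
A.~Neeman, A.~Ranicki and A.~Schofield, \emph{Representations of algebras as universal localizations}, Math. Proc. Cambridge Philos. Soc. \textbf{136} (2004).

\bibitem[Orl15]{Orlov15}
D.~Orlov, \emph{Geometric realizations of quiver algebras}, Proc. Steklov Inst. Math. \textbf{290} (2015).

\bibitem[Orl16]{Orlov16}
D.~Orlov, \emph{Smooth and proper noncommutative schemes and gluing of DG categories}, Adv. Math. \textbf{302} (2016).

\bibitem[Pay08]{Payne}
S.~Payne, \emph{Moduli of toric vector bundles}, Compos. Math. \textbf{144} (2008).

\end{thebibliography}

\end{document}
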